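\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title[The second moment of spinor $L$-functions]{A short proof of the second moment formula for spinor $L$-functions of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Waibel's asymptotic formula for the second moment of spinor $L$-functions of Siegel newforms of prime level $N$. A suitable approximate functional equation removes the off-diagonal main term. The error is $\mathcal{O}(N^{-1/2+\eps})$ for every even weight $k\geq 10$.
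\end{abstract}

\maketitle

\section{Introduction}

Averages of spinor $L$-functions over Siegel cusp forms of degree two are accessible through Kitaoka's analogue of the Petersson formula \cite{Ki,CKM}. In this way Blomer \cite{Bl} evaluated the second moment of the central values for large weight, and Waibel \cite{Wa} did so for large prime level. In both proofs the symplectic Kloosterman sums produce a secondary main term. It has to be isolated and computed, and in the end it cancels against a residue from the diagonal. The purpose of this article is to prove Waibel's theorem in such a way that neither term arises.

We begin with the notation needed for the statement. Let $k\geq 10$ be even and let $N\equiv 3 \pmod 4$ be prime. The group $\Gamma_0^{(2)}(N)$ consists of the matrices in $\Sp_4(\Z)$ whose lower left block is divisible by $N$. For a cusp form $F$ of weight $k$ on this group we write
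\[
F(Z)=\sum_{T} a_F(T)(\det T)^{\frac k2-\frac34}e(\tr TZ),\qquad
\|F\|^2=\int_{\Gamma_0^{(2)}(N)\backslash\mathbb H_2}|F(Z)|^2\frac{dX\,dY}{(\det Y)^{3-k}},
\]
where $T$ runs over the positive definite half-integral matrices. With $I$ the identity matrix, the harmonic weight of $F$ is
\[
w_{F,N}=\frac{\pi^{1/2}}{4}(4\pi)^{3-2k}\,\Gamma(k-3/2)\,\Gamma(k-2)\,\frac{|a_F(I)|^2}{\|F\|^2}.
\]
Let $B_k^{(2)}(N)^{\mathrm{new}}$ be an orthogonal basis of the newspace of \cite{Sc1}, each member of which generates an irreducible automorphic representation. The spinor $L$-function $L(s,F)$ is normalized to have central point $1/2$.

Fix coprime fundamental discriminants $q_1,q_2$, where the value $1$ is allowed, and write $\chi_q$ for the Kronecker symbol $(\frac{q}{\cdot})$. For $j=1,2$ put
\begin{align*}
\gamma_j(s)&=(1-s^2)\Big(\frac{|q_j|}{2\pi}\Big)^{2s}\,\frac{\Gamma(1+s)\Gamma(k-1+s)}{\Gamma(k-1)},\\
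g_j(s)&=\gamma_j(s)\,L(1+s,\chi_{q_j})\,L(1+s,\chi_{-4q_j}),
\end{align*}
and define
\begin{equation}\label{eq:M}
\mathcal Z(s,t)=N^{s+t}g_1(s)g_2(t)L(1+s+t,\chi_{q_1q_2}),\qquad
\mathcal M=4\Res_{t=0}\Res_{s=0}\frac{\mathcal Z(s,t)}{st}.
\end{equation}

\begin{thm}\label{thm:main}
For even $k\geq 10$ and primes $N\equiv 3\pmod 4$ we have
\[
\sum_{F\in B_k^{(2)}(N)^{\mathrm{new}}} w_{F,N}\,L(1/2,F\times\chi_{q_1})\overline{L(1/2,F\times\chi_{q_2})}
=\mathcal M+\mathcal O_{q_1,q_2,k,\eps}(N^{-1/2+\eps}).
\]
Moreover, there are monic polynomials $P_3$ and $P_2$ of degrees $3$ and $2$, independent of $N$, such that
\[
\mathcal M=\begin{cases}
\frac43L(1,\chi_{-4})^2P_3(\log N)&\text{if }q_1=q_2=1,\\[2pt]
2L(1,\chi_{-4})^3P_2(\log N)&\text{if }\{q_1,q_2\}=\{1,-4\},\\[2pt]
4L(1,\chi_{q_1q_2})\prod_{j=1}^2L(1,\chi_{q_j})L(1,\chi_{-4q_j})&\text{if }q_1,q_2\notin\{1,-4\}.
\end{cases}
\]
\end{thm}

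For $k\geq 20$ this is \cite[Theorem 1]{Wa}.\footnote{We correct two misprints in the arXiv version of \cite{Wa}. The integrand that defines the main term is printed with $(1-s)^2(1-t)^2$, although the weight function used there gives $(1-s^2)(1-t^2)$. In the second case the exponent of $L(1,\chi_{-4})$ is printed as $2$, although the residue gives $3$, as in \cite[Theorem 2]{Bl}. Omitting the Euler factors at $N$ in \eqref{eq:M} changes $\mathcal M$ only by $\mathcal O(N^{-1+\eps})$.} For $10\leq k\leq 18$ it is stronger, since the saving obtained there is $(k-9)/(k+1)$ in place of $1/2$.

The main new point is the following. The product of two approximate functional equations is a double Mellin integral against $ds\,dt/(st)$, and its value does not change if we insert the factor
\[
1-s^2/t^2 .
\]
The zero at $s=-t$ removes the unwanted pole of the diagonal term. The zero at $s=t$ says that the resulting weight $W(x_1,x_2)$ has integral zero along every hyperbola $x_1x_2=y$. The Bessel kernel in the rank 2 term of Kitaoka's formula is constant on these hyperbolas, so the zero frequency in Poisson summation vanishes for every modulus. For the other frequencies we only need an upper bound, which comes from the fact that a conic over $\F_N$ has at most $2N$ points. Thus we do not factor or evaluate any Kloosterman sum, we do not truncate the sum over moduli, and we compute no Bessel integral.

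A second simplification concerns oldforms and Saito--Kurokawa lifts. In \cite{Wa} their weights are determined through explicit bases, local Bessel integrals and the proof of B\"ocherer's conjecture. We bound their total weight by positivity, using Kitaoka's formula once more.

The general scheme, which combines Andrianov's identity, Kitaoka's formula and Poisson summation, is that of \cite{Bl} and \cite{Wa}, and the factor $1-s^2$ in $\gamma_j$ is Blomer's. Our estimate of the rank 1 term follows \cite{Wa}, and the count in Lemma \ref{lem:Kl} is a weaker, coordinate-free form of a count made there. Placing zeros in the weight of an approximate functional equation in order to cancel poles is a familiar device, see e.g.\ \cite{Yo}. So is bounding a set of exceptional forms by a large sieve inequality, see e.g.\ \cite{Du}. Among later works on these families, Kuga and Tsuzuki \cite{KT} obtain a first moment from a relative trace formula, and Blomer and Das \cite{BD} treat a moment involving the standard $L$-function. No result of \cite{Wa} is used below.

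\medskip
\textit{Notation and conventions.} Implied constants may depend on $k,q_1,q_2$ and $\eps$, and the value of $\eps>0$ may change from line to line. We may assume that $N$ is large, so that $N\nmid 2q_1q_2$. A superscript $N$, as in $L^N$, $g_j^N$ or $\mathcal Z^N$, means that all Euler factors at $N$ are omitted. We write $\psi_j$ for the product of $\chi_{q_j}$ with the principal character modulo $N$. The operator norm of a matrix $C$ is $\|C\|$, and $\Sym_2(R)$ is the set of symmetric $2$-by-$2$ matrices over $R$. Finally, $\ell=k-3/2$, so that $\ell>8$.

\section{Newforms, lifts and the spinor $L$-function}\label{sec:L}

We extend $B_k^{(2)}(N)^{\mathrm{new}}$ to an orthogonal basis $B$ of all cusp forms of weight $k$ and level $N$, by adding oldforms that are eigenforms of the Hecke algebras at all $p\neq N$. A \emph{lift} is a member of $B$, old or new, of Saito--Kurokawa type. Since $k\geq 3$, these are the only CAP forms in $B$, see \cite{DPSS}. The Dirichlet coefficients $\lambda_F(m)$ of $L^N(s,F)$ are real. We put
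\[
\Lambda_j(s,F)=N^s\gamma_j(s)L(1/2+s,F\times\chi_{q_j})
\]
and quote the following facts about individual forms.

\begin{enumerate}
\item[(A)] Define real numbers $b_F(m)$ for $N\nmid m$ by
\[
L^N(s,F)=\zeta^N(s+1/2)\,L^N(s+1/2,\chi_{-4})\sum_{N\nmid m}b_F(m)m^{-s}.
\]
Then $a_F(mI)=b_F(m)a_F(I)$ by Andrianov's identity \cite[Theorem 4.3.16]{An}. Note that $b_F(p)=\lambda_F(p)+\mathcal O(p^{-1/2})$.

\item[(B)] If $F$ is a lift, then $L^N(s,F)=\zeta^N(s-1/2)\zeta^N(s+1/2)L^N(s,f)$ for an elliptic newform $f$ of weight $2k-2$ and level $1$ or $N$, see \cite{Sc2}. Otherwise the Satake parameters of $F$ at all $p\neq N$ have absolute value $1$, see \cite{We}.

\item[(C)] Let $F$ be new with $a_F(I)\neq0$. As $N$ is inert in $\Q(i)$, the local representation at $N$ is of type IIIa or VIb, see \cite[\S 3]{DPSS} or the summary in \cite[\S 1.1]{KT}. It is unitary, so by \cite[Tables A.2 and A.8]{RS} the Euler factor of $L(s,F\times\chi_{q_j})$ at $N$ is
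\[
(1-\beta N^{-1/2-s})^{-1}(1-\bar\beta N^{-1/2-s})^{-1}\quad\text{with }|\beta|=1.
\]
If in addition $F$ is not a lift, then $\Lambda_j(s,F)$ is entire, even, and rapidly decaying in vertical strips. This is the functional equation provided by the transfer to $\GL_4$, see \cite{Ar} and \cite[\S 1]{Sc3}. The conductor is $N^2q_j^4$ and the sign is $(-1)^k=1$, see \cite[Table A.9]{RS}.

\item[(D)] If $F$ is old and not a lift, then $L^N(s,F)=L^N(s,G)$ for one of the $\mathcal O(1)$ Hecke eigenforms $G$ of weight $k$ and level $1$ that are not of Saito--Kurokawa type. Such a form transfers to a cuspidal representation of $\GL_4$ by \cite{PSS}. Hence $L(s,G\times\chi_{q_j})$ is entire and of polynomial growth in vertical strips. The prime number theorem for Rankin--Selberg $L$-functions \cite{LWY}, together with (B), gives $\sum_{p\leq x}\lambda_G(p)^2\sim x/\log x$.
\end{enumerate}

In particular, the central values that occur with nonzero weight in Theorem \ref{thm:main} are real. We abbreviate their product by $\mathcal L(F)=\Lambda_1(0,F)\Lambda_2(0,F)$.

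For a function $\Phi(s,t)$ we set
\[
\mathcal I[\Phi]=\frac{4}{(2\pi i)^2}\int_{(2)}\int_{(2)}\Phi(s,t)\Big(1-\frac{s^2}{t^2}\Big)\frac{ds\,dt}{st}.
\]
Our substitute for $\mathcal L(F)$, defined for all $F\in B$, is
\[
\mathcal A(F)=\mathcal I\big[\Lambda_1^N(s,F)\Lambda_2^N(t,F)\big].
\]

\begin{lemma}\label{lem:afe}
Let $F\in B$ with $w_{F,N}\neq0$.
\begin{enumerate}
\item[(i)] If $F$ is new and not a lift, then $\mathcal A(F)=\mathcal L(F)+\mathcal O(N^{-1/2+\eps})$.
\item[(ii)] If $F$ is old and not a lift, then $\mathcal A(F)\ll N^\eps$.
\item[(iii)] If $F$ is a lift, then $\mathcal A(F)\ll N^{1/2+\eps}$. If it is a new lift, then also $\mathcal L(F)\ll N^{1/2+\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We move the contour to $\Re s=-2$ and substitute $s\mapsto-s$. Since $\Lambda_j$ is even and entire, this gives
\[
\frac{2}{2\pi i}\int_{(2)}\Lambda_j(s,F)\frac{ds}{s}=\Lambda_j(0,F),\qquad \int_{(2)}\Lambda_1(s,F)\,s\,ds=0.
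\]
Therefore $\mathcal I[\Lambda_1(s,F)\Lambda_2(t,F)]=\mathcal L(F)$. We compare this integral with $\mathcal A(F)$ on the lines $\Re s=\Re t=1/2+\eps$. There $\Lambda_j^N(s,F)\ll N^{1/2+\eps}|\gamma_j(s)|$ by (B), and $\Lambda_j/\Lambda_j^N=1+\mathcal O(N^{-3/2})$ by (C). So the difference is $\mathcal O(N^{-1/2+\eps})$.

(ii) By (D) we may move both contours to real part $\eps$, and the bound follows.

(iii) With $\chi=\chi_{q_j}$ we have
\[
\Lambda_j^N(s,F)=N^s\gamma_j(s)\,L^N(s,\chi)L^N(1+s,\chi)\,L^N(1/2+s,f\times\chi).
\]
A possible pole at $s=1$ is cancelled by the zero of $\gamma_j$. By the convexity bound, the last factor is $\ll N^{1/4+\eps}(1+|s|)$ for $\Re s\geq0$. Moving both contours to real part $\eps$ gives the first claim. The product $L^N(s,\chi)L^N(1+s,\chi)$ is regular at $s=0$ with value $\mathcal O(\log N)$, because for trivial $\chi$ it contains the factor $1-N^{-s}$. The Euler factor in (C) is bounded at the central point, and the second claim follows.
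\end{proof}

On the lines $\Re s=\Re t=2$ all Dirichlet series converge absolutely, so (A) gives
\begin{equation}\label{eq:A}
\mathcal A(F)=\sum_{m_1,m_2\geq1}\frac{\psi_1(m_1)\psi_2(m_2)}{\sqrt{m_1m_2}}\,b_F(m_1)b_F(m_2)\,W\Big(\frac{m_1}N,\frac{m_2}N\Big),
\end{equation}
where $W(x_1,x_2)=\mathcal I\big[g_1^N(s)g_2^N(t)x_1^{-s}x_2^{-t}\big]$ for $x_1,x_2>0$.

\begin{lemma}\label{lem:W}
For all integers $i,j\geq0$ and all $\alpha_1,\alpha_2>0$ we have, uniformly in $N$,
\begin{equation}\label{eq:Wbound}
x_1^ix_2^j\,\partial_1^i\partial_2^jW(x_1,x_2)\ll_{i,j,\alpha_1,\alpha_2}x_1^{-\alpha_1}x_2^{-\alpha_2}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:Wzero}
\int_0^\infty W(x,y/x)\frac{dx}{x}=0\qquad\text{for all }y>0.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:Wbound}, move the contours to $\Re s=\alpha_1$, $\Re t=\alpha_2$ and differentiate under the integral sign. By Mellin inversion,
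\[
\int_0^\infty\!\!\int_0^\infty W(x_1,x_2)\,x_1^sx_2^t\,\frac{dx_1\,dx_2}{x_1x_2}=\frac{4g_1^N(s)g_2^N(t)}{st}\Big(1-\frac{s^2}{t^2}\Big)\qquad(\Re s,\Re t>0).
\]
For $t=s$ the right hand side vanishes. The left hand side is then the Mellin transform of the continuous function of $y$ in \eqref{eq:Wzero}, which is therefore zero.
\end{proof}

\section{The Kitaoka--Petersson formula}

For positive integers $m_1,m_2$ prime to $N$, put
\[
\Delta(m_1,m_2)=\sum_{F\in B}w_{F,N}\,b_F(m_1)b_F(m_2).
\]
By (A) this is the spectral side of Kitaoka's formula for the matrices $m_1I$ and $m_2I$. The formula is proved in \cite{Ki} for level $1$ and in \cite{CKM} for level $N$, and we use the normalization of \cite[Lemma 1 and Remark 2]{Bl}. It reads
\begin{equation}\label{eq:Kitaoka}
\Delta(m_1,m_2)=\delta_{m_1=m_2}+\tfrac18(-1)^{k/2}\sqrt2\,\pi\,\Delta_1(m_1,m_2)+\pi^2\Delta_2(m_1,m_2).
\end{equation}
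The values of the two constants play no role for us. The rank 1 term is
\[
\Delta_1(m_1,m_2)=\sum_\pm\sum_{\substack{c,n\geq1\\N\mid c}}\sum_{U,V}\frac{H^\pm(m_2UU^T,m_1V^{-1}V^{-T};c)}{c^{3/2}n^{1/2}}J_\ell\Big(\frac{4\pi m_1m_2}{cn}\Big).
\]
Here we take one $U\in\GL_2(\Z)$ for each primitive bottom row $u$, up to sign, with $m_2|u|^2=n$, and one $V\in\GL_2(\Z)$ for each primitive first column $v$ with $m_1|v|^2=n$. The arguments of $H^\pm$ then have the shape $P=\left(\begin{smallmatrix}p_1&p_2/2\\p_2/2&n\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}s_1&s_2/2\\s_2/2&n\end{smallmatrix}\right)$, and
\[
H^\pm(P,S;c)=\sum_{\substack{x,y\bmod c\\(x,c)=1}}e\Big(\frac{\bar x(ny^2\mp p_2y+p_1)+s_2y+s_1x}{c}\mp\frac{p_2s_2}{2cn}\Big).
\]
The rank 2 term is
\[
\Delta_2(m_1,m_2)=\sum_{\substack{C\in\Mat_2(\Z)\\\det C\neq0}}\frac{K(m_2I,m_1I;NC)}{N^3|\det C|^{3/2}}\,\mathcal J_C\Big(\frac{m_1m_2}{N^2}\Big).
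\]
If $\sigma_1\geq\sigma_2$ are the singular values of $C$, then
\[
\mathcal J_C(y)=\int_0^{\pi/2}J_\ell\Big(\frac{4\pi\sqrt y\sin\theta}{\sigma_1}\Big)J_\ell\Big(\frac{4\pi\sqrt y\sin\theta}{\sigma_2}\Big)\sin\theta\,d\theta.
\]
The symplectic Kloosterman sum is
\begin{equation}\label{eq:K}
K(m_2I,m_1I;NC)=\sum_De\Big(\frac{m_1\tr(C^{-1}D)+m_2\tr(AC^{-1})}{N}\Big),
\end{equation}
where $D$ runs modulo $NC\Sym_2(\Z)$ over the matrices that admit a completion $\left(\begin{smallmatrix}A&*\\NC&D\end{smallmatrix}\right)\in\Sp_4(\Z)$, and one completion is fixed for each $D$.

We record the trivial bound for \eqref{eq:K}. The map $D\mapsto S=C^{-1}D$ embeds the range of summation in $\mathcal S_C/N\Sym_2(\Z)$, where
\[
\mathcal S_C=\{S\in\Sym_2(\Q): CS\in\Mat_2(\Z)\}.
\]
Write $C=U\operatorname{diag}(c_1,c_2)V$ with $U,V\in\GL_2(\Z)$ and positive integers $c_1\mid c_2$. Then $S\in\mathcal S_C$ means that the three entries of $VSV^T$ have denominators dividing $c_1,c_1,c_2$ respectively. Hence
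\begin{equation}\label{eq:index}
[\mathcal S_C:\Sym_2(\Z)]=c_1^2c_2\leq|\det C|^{3/2},
\end{equation}
and \eqref{eq:K} has at most $N^3|\det C|^{3/2}$ terms.

\begin{lemma}\label{lem:bounds}
For $y>0$ and $0\leq j\leq3$ we have
\begin{equation}\label{eq:J}
\Big(y\frac{d}{dy}\Big)^j\mathcal J_C(y)\ll\frac{y^{11/2}}{|\det C|^3\,\|C\|^5}.
\end{equation}
For $N\nmid m_1m_2$ we have
\begin{equation}\label{eq:Delta}
\Delta_1(m_1,m_2)\ll[m_1,m_2]^{-1/2+\eps}\Big(\frac{(m_1,m_2)}{N}\Big)^{\ell},\qquad
\Delta_2(m_1,m_2)\ll\Big(\frac{m_1m_2}{N^2}\Big)^{11/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $j\leq3\leq a\leq\ell$, then $(x\frac d{dx})^jJ_\ell(x)\ll x^a$ for all $x>0$. For $x\leq1$ this follows from the power series, and for $x\geq1$ from the boundedness of $J_\ell$ and its derivatives. We take $a=8$ in the first factor of $\mathcal J_C$ and $a=3$ in the second. As $\sigma_1^8\sigma_2^3=|\det C|^3\|C\|^5$, we obtain \eqref{eq:J}. There are $\mathcal O(R^4)$ integral matrices of norm at most $R$, so
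\begin{equation}\label{eq:conv}
\sum_{\det C\neq0}\|C\|^{-5}<\infty,
\end{equation}
and the bound for $\Delta_2$ follows.

In $\Delta_1$ we must have $c=Nc'$ and $n=[m_1,m_2]n'$ with integers $c',n'$, and there are $\mathcal O(n^\eps)$ pairs $U,V$. The sum over $y$ in $H^\pm$ is a quadratic Gauss sum, whence $H^\pm\ll c^{3/2}(c,n)^{1/2}$. Also $(c,n)\leq c'n'$, since $N\nmid m_1m_2$. With $J_\ell(x)\ll x^\ell$ we get
\[
\Delta_1(m_1,m_2)\ll\sum_{c',n'\geq1}\frac{(c'n')^{1/2}}{([m_1,m_2]n')^{1/2-\eps}}\Big(\frac{(m_1,m_2)}{Nc'n'}\Big)^\ell,
\]
and the sums over $c'$ and $n'$ converge.
\end{proof}

These bounds already show that oldforms and lifts carry little weight.

\begin{lemma}\label{lem:weights}
We have
\[
\sum_{F\in B}w_{F,N}\ll1,\qquad
\sum_{\substack{F\text{ old}\\\text{not a lift}}}w_{F,N}\ll\frac{\log N}{N^{1/2}},\qquad
\sum_{F\text{ a lift}}w_{F,N}\ll\frac{\log N}{N}.
\]
\end{lemma}

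\begin{proof}
Let $M=N^{1/2}$. By \eqref{eq:Kitaoka} and \eqref{eq:Delta} we have $\Delta(m_1,m_2)=\delta_{m_1=m_2}+\mathcal O(N^{-4})$ for $m_1,m_2\leq M$. The case $m_1=m_2=1$ is the first claim. Expanding the square, we also find for arbitrary real numbers $x_p$ that
\[
\sum_{F\in B}w_{F,N}\Big(\sum_{p\leq M}x_pb_F(p)\Big)^2\ll\sum_{p\leq M}x_p^2 .
\]
For $G$ as in (D), choose $x_p=\lambda_G(p)$ and keep only those $F$ with $L^N(s,F)=L^N(s,G)$. Both sums over $p$ are then asymptotic to $M/\log M$, so these $F$ have total weight $\ll M^{-1}\log M$. Summing over $G$ gives the second claim.

For the third, choose $x_p=1$ and keep only the lifts. By (B) and Deligne's bound they satisfy $b_F(p)=p^{1/2}+\mathcal O(1)$ uniformly. So the inner sum is $\gg M^{3/2}/\log M$, and their total weight is $\ll M^{-2}\log M$.
\end{proof}

\section{Symplectic Kloosterman sums}

Fix $C\in\Mat_2(\Z)$ with nonzero determinant. From now on we write $c=|\det C|$ and $r=c\,|q_1q_2|$. For $m=(m_1,m_2)\in\Z^2$ we use \eqref{eq:K} to define
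\[
\kappa_C(m)=\psi_1(m_1)\psi_2(m_2)\,\frac{K(m_2I,m_1I;NC)}{N^3c^{3/2}}.
\]
This function has period $Nr$ in both variables and is bounded by $1$. Hence its Fourier coefficients
\[
\widehat\kappa_C(h)=\frac1{(Nr)^2}\sum_{m\bmod Nr}\kappa_C(m)\,e\Big(-\frac{h\cdot m}{Nr}\Big),\qquad h\in\Z^2,
\]
are bounded by $1$ as well. The next lemma is the only further information on Kloosterman sums that we need.

\begin{lemma}\label{lem:Kl}
If $N\nmid c$ and $h\notin N\Z^2$, then $|\widehat\kappa_C(h)|\leq5N^{-2}$.
\end{lemma}

\begin{proof}
The term of \eqref{eq:K} indexed by $D$ is $e((m_1u_1+m_2u_2)/(Nr))$ with the integers $u_1=r\tr(C^{-1}D)$ and $u_2=r\tr(AC^{-1})$. Since $(N,r)=1$, we have
\[
\Big|\frac1{Nr}\sum_{m_j\bmod Nr}\psi_j(m_j)\,e\Big(\frac{m_j(u_j-h_j)}{Nr}\Big)\Big|\leq\delta_{u_j\equiv h_j\,(\mathrm{mod}\,N)}+\frac1N .
\]
Indeed, the sum is the product of a Ramanujan sum modulo $N$ and a sum modulo $r$, and we bound the latter trivially.

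Now we reduce modulo $N$. The symplectic relations give $A^TD\equiv I$. Thus $S=C^{-1}D$ becomes an invertible element of $\Sym_2(\F_N)$, and $A=C^{-T}S^{-1}$ over $\F_N$. With $P=C^{-1}C^{-T}$ and $a_j=h_j/r\in\F_N$, the conditions $u_j\equiv h_j$ say that $S$ lies in
\[
X_1=\{S:\tr S=a_1\}\qquad\text{and}\qquad X_2=\{S:\tr(PS^{-1})=a_2\}
\]
respectively, where $S$ ranges over the invertible matrices in $\Sym_2(\F_N)$. The reduction map $\mathcal S_C/N\Sym_2(\Z)\to\Sym_2(\F_N)$ is a surjective homomorphism, so by \eqref{eq:index} each $S$ comes from at most $c^{3/2}$ matrices $D$. Consequently
\[
|\widehat\kappa_C(h)|\leq\frac1{N^3}\Big(\#(X_1\cap X_2)+\frac{\#X_1+\#X_2}{N}+\frac{N^3}{N^2}\Big).
\]

The linear form $S\mapsto\tr(PS)$ on $\Sym_2(\F_N)$ is nonzero, as it takes the value $2$ at $P^{-1}$. Hence $\#X_2\leq N^2$, and clearly $\#X_1\leq N^2$. It remains to show that $\#(X_1\cap X_2)\leq2N$. Let $S^*$ be the adjugate of $S$, so that $S\mapsto S^*$ is a linear automorphism of $\Sym_2(\F_N)$. The elements of $X_1\cap X_2$ are zeros of
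\[
\tr(PS^*)-a_2\det S\qquad\text{on the plane}\quad S=\begin{pmatrix}x&y\\y&a_1-x\end{pmatrix}.
\]
This is a polynomial of degree at most $2$ in $x,y$, and it is not the zero polynomial. If $a_2\neq0$, it contains the term $a_2y^2$. If $a_2=0$, then $a_1\neq0$ by assumption, so the plane spans $\Sym_2(\F_N)$ and the nonzero linear form $\tr(PS^*)$ cannot vanish on it. Therefore the polynomial has at most $2N$ zeros in $\F_N^2$.
\end{proof}

\section{Proof of Theorem 1}

By Lemmas \ref{lem:afe} and \ref{lem:weights},
\[
\sum_{F\in B_k^{(2)}(N)^{\mathrm{new}}}w_{F,N}\,\mathcal L(F)=\sum_{F\in B}w_{F,N}\,\mathcal A(F)+\mathcal O(N^{-1/2+\eps}).
\]
By \eqref{eq:A}, the sum on the right equals
\begin{equation}\label{eq:geo}
\sum_{m_1,m_2\geq1}\frac{\psi_1(m_1)\psi_2(m_2)}{\sqrt{m_1m_2}}\,W\Big(\frac{m_1}N,\frac{m_2}N\Big)\,\Delta(m_1,m_2).
\end{equation}
We insert \eqref{eq:Kitaoka} and consider its three terms in turn. All sums converge absolutely by \eqref{eq:Wbound} and Lemma \ref{lem:bounds}.

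\medskip
\textit{The diagonal term.} Summing over $m_1=m_2$ under the integral that defines $W$, we obtain $\mathcal I[\mathcal Z^N]$. We move both contours to real part $\eps$. There $\mathcal Z^N=\mathcal Z\cdot(1+\mathcal O(N^{-1}))$, so the diagonal term is
\[
\frac4{(2\pi i)^2}\int_{(\eps)}\int_{(\eps)}\mathcal Z(s,t)\,\frac{t^2-s^2}{st^3}\,ds\,dt+\mathcal O(N^{-1+\eps}).
\]
The function $(t^2-s^2)L(1+s+t,\chi_{q_1q_2})$ is entire. Moving the $s$-contour to $\Re s=-1+\eps$, we therefore cross only the pole at $s=0$, and the new integral is $\mathcal O(N^{-1+\eps})$. At most one of $\chi_{q_1}$ and $\chi_{-4q_1}$ is principal, so $s\mathcal Z(s,t)$ is regular at $s=0$, and the residue equals $\Res_{s=0}\mathcal Z(s,t)/(st)$. This has the form
\[
\frac{N^tg_2(t)}{t}\big(aL(1+t,\chi_{q_1q_2})+bL'(1+t,\chi_{q_1q_2})\big)
\]
with $a,b\ll\log N$ independent of $t$. We move the $t$-contour to $\Re t=-1+\eps$ and conclude that the diagonal term is $\mathcal M+\mathcal O(N^{-1+\eps})$.

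\medskip
\textit{The rank 1 term.} By \eqref{eq:Wbound} we have $W(m_1/N,m_2/N)\ll N^\eps$, and we may restrict to $m_1,m_2\leq N^{1+\eps}$ with an error $\mathcal O(N^{-1})$. Write $m_j=dn_j$ with $d=(m_1,m_2)$. By \eqref{eq:Delta}, the contribution of $\Delta_1$ to \eqref{eq:geo} is
\[
\ll N^\eps\sum_{d,n_1,n_2\leq N^{1+\eps}}\frac{(d/N)^\ell}{d^{3/2}n_1n_2}\ll N^{-1/2+\eps}.
\]

\medskip
\textit{The rank 2 term.} Define
\[
f_C(x_1,x_2)=\frac{W(x_1,x_2)\,\mathcal J_C(x_1x_2)}{\sqrt{x_1x_2}}\qquad(x_1,x_2>0),
\]
and put $f_C=0$ on the rest of $\R^2$. The contribution of $\Delta_2$ to \eqref{eq:geo} is $\pi^2\sum_CR_C$, where
\[
R_C=\frac1N\sum_{m\in\Z^2}\kappa_C(m)f_C(m/N).
\]
We claim that
\begin{equation}\label{eq:RC}
R_C\ll N^{-1}\|C\|^{-5}.
\end{equation}
In view of \eqref{eq:conv}, this shows that the rank 2 term is $\mathcal O(N^{-1})$.

By \eqref{eq:Wbound} and \eqref{eq:J}, for $i+j\leq3$ and all $\alpha_1,\alpha_2>0$ we have
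\[
\partial_1^i\partial_2^jf_C(x_1,x_2)\ll c^{-3}\|C\|^{-5}\,x_1^{5-i-\alpha_1}x_2^{5-j-\alpha_2}\qquad(x_1,x_2>0).
\]
Take $\alpha_\nu=1$ if $x_\nu\leq1$ and $\alpha_\nu=8$ otherwise. Then all these derivatives tend to zero at the boundary of the quadrant, so $f_C\in C^3(\R^2)$, and they are $\ll c^{-3}\|C\|^{-5}(1+|x|)^{-3}$. If $N\mid c$, the trivial estimate $R_C\ll Nc^{-3}\|C\|^{-5}$ already gives \eqref{eq:RC}.

Suppose that $N\nmid c$. Three integrations by parts give
\[
\widehat f_C(\xi):=\int_{\R^2}f_C(x)e(x\cdot\xi)\,dx\ll c^{-3}\|C\|^{-5}(1+|\xi|)^{-3}.
\]
Hence Poisson summation applies and yields
\[
R_C=N\sum_{h\in\Z^2}\widehat\kappa_C(h)\,\widehat f_C(h/r).
\]
The term $h=0$ vanishes, because by \eqref{eq:Wzero}
\[
\widehat f_C(0)=\int_0^\infty\frac{\mathcal J_C(y)}{\sqrt y}\int_0^\infty W(x,y/x)\frac{dx}x\,dy=0.
\]
For $h\notin N\Z^2$ we use Lemma \ref{lem:Kl}, and for the nonzero $h\in N\Z^2$ we use $|\widehat\kappa_C(h)|\leq1$. This gives
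\begin{align*}
R_C&\ll\frac{N}{c^3\|C\|^5}\Big(\frac1{N^2}\sum_{h\in\Z^2}\Big(1+\frac{|h|}r\Big)^{-3}+\sum_{0\neq h\in\Z^2}\Big(\frac{N|h|}{r}\Big)^{-3}\Big)\\
&\ll\frac{N}{c^3\|C\|^5}\Big(\frac{r^2}{N^2}+\frac{r^3}{N^3}\Big).
\end{align*}
Since $r\ll c$, we obtain \eqref{eq:RC}, and the asymptotic formula is proved.

\medskip
\textit{The shape of the main term.} If $q_1,q_2\notin\{1,-4\}$, none of the five characters in $\mathcal Z$ is principal, and $\mathcal M=4\mathcal Z(0,0)$ is the stated product. In the other two cases, $E(s,t)$ denotes a function that is holomorphic near the origin and independent of $N$.

Let $\{q_1,q_2\}=\{1,-4\}$. As $L(s,\chi_{16})=(1-2^{-s})\zeta(s)$, we have $\mathcal Z=N^{s+t}E/(st)$ with $E(0,0)=\frac12L(1,\chi_{-4})^3$. Thus $\mathcal M$ is a quadratic polynomial in $\log N$ with leading coefficient $2L(1,\chi_{-4})^3$.

Let $q_1=q_2=1$. Then $\mathcal Z=N^{s+t}E/(st(s+t))$ with $E(0,0)=L(1,\chi_{-4})^2$. By homogeneity, a monomial $s^it^j$ in the Taylor series of $E$ contributes to $\mathcal M$ a constant multiple of $(\log N)^{3-i-j}$ if $i+j\leq3$, and nothing otherwise. Finally,
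\[
\Res_{t=0}\Res_{s=0}\frac{N^{s+t}}{s^2t^2(s+t)}=\Res_{t=0}N^t\Big(\frac{\log N}{t^3}-\frac1{t^4}\Big)=\frac{(\log N)^3}3 .
\]
So $\mathcal M$ is a cubic polynomial in $\log N$ with leading coefficient $\frac43L(1,\chi_{-4})^2$. \qed

\end{document}
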